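\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\taus}{\tau_{\mathrm s}}
\newcommand{\Sob}{\mathsf H}

\begin{document}
\title{Rheochaos in a shear-thickening fluid with memory:\\ A proof for slow structural relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the shear-thickening model with memory of Aradian and Cates has chaotic solutions at fixed mean stress. The result concerns the full partial differential equation. It holds for every cubic relaxation term with a decreasing portion and every memory strength, even when the flow curve is monotonic. In two intervals of stress, all sufficiently tall cells and all sufficiently slow memories give positive topological entropy and infinitely many periodic flows. These solutions are flip-flop bands whose waiting times encode an arbitrary sequence of symbols. We compute the waiting times and the parameters at which they appear.
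\end{abstract}

\subsection*{Introduction}

A steadily driven surfactant solution may oscillate indefinitely~\cite{Wun}, or fluctuate in a way that suggests deterministic chaos~\cite{Ban,Sal}. Inertia is negligible in these experiments, so the origin of this ``rheochaos'' is sought in the constitutive law. A minimal candidate couples a nonlinear stress relaxation to one slow structural variable. Cates, Head and Ajdari~\cite{CHA} introduced such a law for uniform flows. Aradian and Cates~\cite{AC1} added a space variable and found, at fixed mean stress, ``flip-flop'' shear bands and complicated periodic signals, but no chaos. They asked what it takes for these motions to become chaotic.

The same authors later observed chaos in numerical truncations with three and forty modes~\cite{AC2,AC3}. It occurred mainly for structural times of $10$ to $100$ Maxwell times, while the flip-flop regime of much slower memory appeared periodic. Related models are also chaotic in simulations~\cite{FO,Cha}. To our knowledge, the evidence for this model has remained numerical, and restricted to particular constitutive parameters.

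Here we prove the existence of chaos, without truncation or computer assistance, for \emph{every} choice of the constitutive parameters that gives a short-time tendency to banding. The chaotic solutions are flip-flops, and they persist however slow the memory is. By chaos we mean a compact invariant set of positive topological entropy. We do not show that this set is an attractor.

\subsubsection*{General principles}

The mechanism has two ingredients.
\begin{enumerate}[\it (i)]
\item At frozen memory, the onset of banding can be made weakly discontinuous. In order to flip, the bands must then jump over a nearly uniform metastable state.
\item The barrier to this jump is controlled by the memory. It rises while the bands are strong and falls while they are weak.
\end{enumerate}
When a jump barely clears the barrier, the fluid lingers on an unstable banded state, for a time that is very sensitive to the clearance. This time in turn sets the later barriers.

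Trajectories that follow an unstable state are called canards. Their role in creating chaos goes back to the forced van der Pol oscillator~\cite{CL,Lev,Hai}, and canards created by a jump from one fold to another are well known in planar systems~\cite{DDR}. To pass from canards to symbol sequences we use the ``stretching along paths'' method of Papini, Pireddu and Zanolin (see~\cite{PZ,Fel}). The new steps are to find this geometry in the model, and to control the infinitely many slow modes of its memory for all time.

\subsection*{The shear-thickening model at fixed stress}

The stress $\sigma(z,t)$ and memory $m(z,t)$ in a cell $0\le z\le H$ obey~\cite{AC1}
\begin{equation}\label{model}
\sigma_t=\dot\gamma-R(\sigma)-\lambda m+\kappa\sigma_{zz},\qquad
\taus m_t=\sigma-m,\qquad R(\sigma)=a\sigma-b\sigma^2+c\sigma^3,
\end{equation}
with $\sigma_z=0$ at both ends. All constants are positive. The mean stress $\langle\sigma\rangle=s$ is imposed. Since $\langle m\rangle$ relaxes to $s$, we take $\langle m\rangle=s$, so that $\dot\gamma=\langle R(\sigma)\rangle+\lambda s$. Equation~\eqref{model} defines a semiflow on the Sobolev space $\Sob^1\times\Sob^1$ with these means, and we use its standard regularity and continuity properties~\cite{Hen}. Put
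\[
d=-\min R'=\frac{b^2-3ac}{3c},\qquad K=\frac{\kappa\pi^2}{H^2}.
\]
Thus $R$ has a decreasing portion if $d>0$, and the steady flow curve $\dot\gamma=R(\sigma)+\lambda\sigma$ is monotonic if $\lambda\ge d$.

\begin{theorem}\label{main}
Let $d>0$ and $\lambda>0$. There are two open intervals of stress and positive constants $K_0,\tau_0,h_0$, depending only on $a,b,c,\lambda$, with the following property. For every $s$ in either interval, every $K\le K_0$ and every $\taus\ge\tau_0$, the model has a compact invariant set with topological entropy at least $h_0/\taus$, which contains infinitely many periodic orbits. The intervals can be chosen arbitrarily close to
\[
s_\pm=\frac{1}{3c}\Bigl(b\pm\sqrt{\tfrac35(b^2-3ac)}\Bigr).
\]
\end{theorem}

The fluid of refs.~\cite{AC1,AC2,AC3} has $a=100$, $b=20$, $c=1.02$ and $\lambda=40$. Its flow curve is monotonic, and $s_-\simeq4.08$, $s_+\simeq8.99$. Both a decreasing portion and a slow memory are necessary, as standard energy arguments show.

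\begin{proposition}
If $\lambda\taus<1$ or $(d-K)\taus<1$, every compact invariant set has zero entropy. Hence the model is chaotic for some $(K,\taus,s)$ if and only if $d>0$.
\end{proposition}

\subsubsection*{Qualitative features of the flip-flop}

We first work near $K=K_*=2d/5$ and $s=s_\pm$, where banding at frozen memory changes from continuous to discontinuous. We describe a wedge of nearby values of $(K,s)$ by a small amplitude $\delta>0$ and a number $\theta>0$:
\begin{equation}\label{par}
\begin{gathered}
\mu=\frac{6\lambda\theta\delta^2}{\lambda+3K_*},\qquad k=200\delta^2-\frac{32}{3}\mu,\\
K=\frac{d}{1+\mu+12/(8-k)},\qquad r=\pm6\sqrt{\frac{cK}{8-k}},\qquad s=\frac{b+r}{3c}.
\end{gathered}
\end{equation}
The solutions that we construct have the form
\begin{equation}\label{shape}
\sigma=s-\frac{6K}{r}\,\delta X(t)\cos\frac{\pi z}{H}+O(\delta^2),\qquad
\dot\gamma=R(s)+\lambda s+\frac{18K^2}{r}\,\delta^2X^2+O(\delta^3).
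\end{equation}
The bands flip when $X$ changes sign. We call the interval between two flips a \emph{half-cycle}, and measure its duration in the slow time
\[
T=t/t_*,\qquad t_*=30K\delta^4\taus/\lambda .
\]

The following picture will be justified below. Let $-Y$ be the suitably scaled first mode of the memory. Then $dY/dT\simeq-X$, while $X$ moves rapidly in the direction of $Y-f(X)$, where
\begin{equation}\label{f}
f(X)=X^5-5X^3+5X,\qquad f(X)\pm2=(X\pm2)(X^2\mp X-1)^2 .
\end{equation}
With $\varphi=(1+\sqrt5)/2$, the function $f$ has two minima of the same height $-2$, at $\varphi$ and $-1/\varphi$. A jump from the first therefore grazes the second.

During the next half-cycle, $\zeta=Y+2$ rises from $0$ to $4$. The equation $f(-\rho)=Y$ has a repelling root $\rho_{\rm r}(\zeta)\in[1/\varphi,\varphi]$ and an attracting root $\rho_{\rm a}(\zeta)\in[\varphi,2]$. The amplitude $|X|$ follows $\rho_{\rm r}$ up to some level $\zeta=\xi$, and $\rho_{\rm a}$ afterwards. The integral of $|X|^j$ over the half-cycle is then
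\begin{equation}\label{I}
I_j(\xi)=\int_0^\xi\rho_{\rm r}^{\,j-1}\,d\zeta+\int_\xi^4\rho_{\rm a}^{\,j-1}\,d\zeta .
\end{equation}
Since $\rho_{\rm r}<\rho_{\rm a}$ for $\zeta<4$, the duration $I_0$ is strictly increasing, $I_1=4$, and $I_2,I_3$ are strictly decreasing. The barrier turns out to rise in proportion to the strictly decreasing function
\[
D(\xi)=I_2(\xi)-\theta I_0(\xi).
\]

Fix an integer $N\ge2$. We want a prompt half-cycle ($\xi=0$) to raise the barrier, and a long one to be able to undo $2N-2$ prompt ones:
\begin{equation}\label{window}
D(0)>0,\qquad D(4)+(2N-2)D(0)<0 .
\end{equation}
These conditions define an interval $\theta_N<\theta<\theta_{\rm c}$. It is nonempty, because $D(4)<D(0)=0$ at $\theta=\theta_{\rm c}$. Substituting $d\zeta=|f'(\rho)|\,d\rho$ in~\eqref{I} gives
\begin{align*}
I_0(0)&=\tfrac{15\sqrt5-25}{8}+5\ln\tfrac2\varphi, & I_2(0)&=\tfrac{125+25\sqrt5}{24},\\
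I_0(4)&=\tfrac{15\sqrt5}{4}-10\ln\varphi, & I_2(4)&=\tfrac{25\sqrt5}{12}.
\end{align*}
Hence $2<I_0<4$, $\theta_{\rm c}\simeq3.54$ and $\theta_2\simeq2.52$. For odd $n\le2N-1$, define $\xi_n\in(0,4)$ by $D(\xi_n)+(n-1)D(0)=0$.

\begin{theorem}\label{code}
Let $d>0$, $\lambda>0$ and $N\ge2$. Fix a compact interval $\Theta\subset(\theta_N,\theta_{\rm c})$ and a tolerance $e>0$. There is $\delta_0>0$ such that the following holds for the parameters~\eqref{par} whenever
\[
\theta\in\Theta,\qquad 0<\delta<\delta_0,\qquad \taus\ge\frac{\lambda}{900K^2\delta^{15}} .
\]
For every sequence $(n_i)_{i\in\mathbb Z}$ in $\{1,3,\dots,2N-1\}$ there is a solution of the form~\eqref{shape}, defined for all real $t$, whose half-cycles form the successive blocks
\[
\mathsf L\,\mathsf P^{\,n_i-1}\,\mathsf L\,\mathsf P^{\,n_i-1}.
\]
In units of $t_*$ and up to an error $e$, each prompt half-cycle $\mathsf P$ lasts $I_0(0)$, and each long half-cycle $\mathsf L$ of block $i$ lasts $I_0(\xi_{n_i})$. Every periodic sequence is realised by a periodic solution. These solutions lie in a compact invariant set of entropy at least $(\ln N)/(16Nt_*)$.
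\end{theorem}

By~\eqref{shape}, the sequence can be read from the shear rate alone.

\subsection*{Analytical study of the model}

We now prove Theorem~\ref{code}, and then deduce Theorem~\ref{main}. The symbols $O$ and $o$ refer to $\delta\to0$. They are uniform in $\theta$, in $\taus$ and in the solution considered.

Rescale the cell to $[0,\pi]$, measure $t$ in units of $1/K$, and set
\[
\Lambda=\frac\lambda K,\qquad \varepsilon=\frac1{K\taus},\qquad \sigma=s-\frac{6K}{r}u,\qquad m=s-\frac{6K}{r\Lambda}h .
\]
Equations~\eqref{par} give $R'(s)=-K(1+\mu)$ and $R''(s)=2r$. The model becomes exactly
\begin{equation}\label{scaled}
u_t=u_{zz}+(1+\mu)u+\mathcal N(u)-\langle\mathcal N(u)\rangle-h,\qquad h_t=\varepsilon(\Lambda u-h),
\end{equation}
with $\mathcal N(u)=6u^2-(8-k)u^3$. Now $T=\varepsilon\Lambda t/(30\delta^4)$, and the condition on $\taus$ reads
\[
\nu:=\frac{\varepsilon\Lambda}{900\,\delta^8}\le\delta^7 .
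\]

We normalise the $L^2$ product so that the functions $\cos nz$ are orthonormal, and write $u_n,h_n$ for Fourier coefficients. Let $Q$ project on the modes $n\ge2$, where $\mathcal L=-\partial_z^2-1\ge3$. Write
\[
u=x\cos z+Qu,\qquad h=h_1\cos z+g,\qquad g=-3\eta\cos2z+g_3\cos3z+g_\perp ,
\]
where $\perp$ denotes the modes $n\ge4$. The reflection $S:z\mapsto\pi-z$ is a symmetry of~\eqref{scaled}, and changes the sign of the odd modes.

\subsubsection*{Working at frozen memory}

For small $x,\mu,k$ and small $g\in QL^2$, the implicit function theorem gives a unique small solution $W(x,g)\in Q\Sob^2$ of
\begin{equation}\label{LS}
\mathcal LW-\mu W-Q\mathcal N(x\cos z+W)+g=0 .
\end{equation}
Here and below, $\Sob^2$ includes the boundary conditions. The function $W$ is analytic in all its arguments. Put
\[
G(x,g)=-\mu x-[\mathcal N(x\cos z+W)]_1 .
\]
A small solution of~\eqref{scaled} satisfies, with $w=Qu_t$, the exact identities
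\begin{equation}\label{exact}
Qu=W(x,g+w),\qquad \dot x=-h_1-G(x,g+w).
\end{equation}

Equation~\eqref{LS} says that $W$ is a critical point of $\mathcal E(x\cos z+W)+(g,W)$, where
\[
\mathcal E(u)=\frac2\pi\int_0^\pi\Bigl[\tfrac12u_z^2-\tfrac12(1+\mu)u^2-2u^3+\tfrac14(8-k)u^4\Bigr]dz .
\]
The critical value has $x$-derivative $G$ and $g$-gradient $W$. Equality of its mixed derivatives gives
\begin{equation}\label{recip}
\nabla_gG=\partial_xW .
\end{equation}

First take $g=-3\eta\cos2z$. Give $x$ weight one and $\eta,\mu,k$ weight two. By the symmetry $S$, the odd modes of $W$ and the function $G$ contain only odd weights, and the even modes of $W$ only even weights. The modes $n\ge4$ start at weight four. Up to weights four, three and five respectively,
\begin{align*}
3W_2&=3x^2+3\eta+\mu W_2+6xW_3-12x^2W_2,\qquad 8W_3=6xW_2-2x^3,\\
G&=-\mu x-6xW_2-6W_2W_3+(6-\tfrac34k)x^3+12xW_2^2+6x^2W_3 .
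\end{align*}
Solving these equations gives, with an error of weight seven,
\begin{equation}\label{G}
G=30x^5+(36\eta-2\mu-\tfrac34k)x^3+30\delta^4Mx,\qquad
M:=\frac{-\mu-6\eta-2\mu\eta+\frac{15}2\eta^2}{30\delta^4}.
\end{equation}
If $x=O(\delta)$, $\eta=O(\delta^2)$, and the rest of $g$ is $O(\delta^4)$, we also obtain
\begin{align}
W&=(x^2+\eta)\cos2z+(\tfrac12x^3+\tfrac34x\eta)\cos3z+O(\delta^4),\label{W}\\
\partial_xW&=2x\cos2z+(\tfrac32x^2+\tfrac34\eta)\cos3z+O(\delta^3).\label{Wx}
\end{align}
The odd modes of the remainder in~\eqref{Wx} are $O(\delta^4)$.

\subsubsection*{Working with slow memory}

Define the scaled variables
\[
X=\frac x\delta,\qquad Y=-\frac{h_1}{30\delta^5},\qquad B=\frac{g_3}{20\delta^5},\qquad F(X_0)=\frac{G(\delta X_0,g)}{30\delta^5}.
\]
The function $F$ depends on time through $g$. The \emph{barrier} $\Gamma$ and the \emph{offset} $y$ are
\[
\Gamma=\frac{F(\varphi)-F(-1/\varphi)}{\sqrt5\,\delta^2},\qquad y=\frac{Y-F(-1/\varphi)}{\delta^3}.
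\]
Let $\mathcal D$ be the set of states in $\Sob^2\times\Sob^2$ that satisfy~\eqref{exact} and
\begin{gather}
|X|\le3,\quad|Y|\le3,\quad|\eta|\le\delta,\quad|M-5|\le\delta,\quad|B|\le1,\label{D1}\\
\|\mathcal Lg_\perp\|\le C_\perp\delta^4,\qquad\|w\|\le\min(\delta^4,|\dot x|+\varepsilon).\label{D2}
\end{gather}

\begin{lemma}\label{red}
For a suitable constant $C_\perp$, a solution starting in $\mathcal D$ stays in $\mathcal D$ as long as~\eqref{D1} holds. After a slow time $T\ge1$ it has $\|w\|=O(\delta^6)$. In $\mathcal D$, the barrier $\Gamma$ is strictly monotonic in $\eta$, and
\begin{gather}
F(X_0)=X_0^5-5X_0^3+MX_0+O(\delta^2)\quad\text{in }C^1[-3,3],\label{F}\\
\Gamma\circ S=\Gamma-2B+O(\delta),\label{GS}\\
\nu X_T=Y-F(X)+O(\delta)\,\nu\,(1+|X_T|),\qquad Y_T=-X+O(\delta^4),\label{XY}\\
\partial_TF(X_0)=2\delta^2X_0(X^2-\theta)+O(\delta^3),\qquad B_T=\tfrac34\delta^2X^3-\tfrac3{16}\mu X+O(\delta^3).\label{FB}
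\end{gather}
\end{lemma}

\begin{proof}
\emph{Static estimates.} From~\eqref{D1} and the definition of $M$ we get $\eta=-\mu/6+O(\delta^4)$. The cubic coefficient in~\eqref{G} is therefore $-150\delta^2+O(\delta^4)$. By~\eqref{recip} and~\eqref{Wx}, restoring $g_3$ and $g_\perp$ changes $G$ by $O(\delta^2\delta^5+\delta^3\delta^4)=O(\delta^7)$. These bounds hold for complex $|X_0|\le4$, so Cauchy's estimate gives~\eqref{F}. Also $\partial_\eta G=-6x+O(\delta^3)$, which gives the monotonicity of $\Gamma$.

The difference $g-Sg$ consists of $2g_3\cos3z$ and of odd modes $n\ge5$ of size $O(\delta^4)$. So~\eqref{recip} and~\eqref{Wx} give
\[
F(X_0;g)-F(X_0;Sg)=B(2\delta^2X_0^2+\eta)+O(\delta^3).
\]
Since $\varphi^2-\varphi^{-2}=\sqrt5$, this proves~\eqref{GS}.

\emph{Equations of motion.} We have $\|\nabla_gG\|=O(\delta)$, so~\eqref{exact} gives
\[
\dot x=30\delta^5\,(Y-F(X))+O(\delta\|w\|).
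\]
With~\eqref{D2}, this yields the first equation of~\eqref{XY}, and shows that $\dot x$ and $w$ are $O(\delta^5)$. In particular, $Qu$ has the expansion~\eqref{W}. The equations for $Y$ and $B$ are modes one and three of $h_t=\varepsilon(\Lambda u-h)$. By~\eqref{par}, $(1+3/\Lambda)\eta=-\theta\delta^2+O(\delta^4)$, and hence
\[
g_t=\varepsilon\Lambda\bigl[\delta^2(X^2-\theta)\cos2z+O(\delta^3)\bigr].
\]
Taking the product with~\eqref{Wx} gives the equation for $F$.

\emph{Persistence of~\eqref{D2}.} Differentiate~\eqref{scaled} in time and use $\|u\|_\infty=O(\delta)$ and $\mathcal L\ge3$. This gives
\[
|\ddot x|\le C\delta(|\dot x|+\|w\|+\varepsilon),\qquad
\frac{d}{dt}\|w\|\le-3\|w\|+C\delta(|\dot x|+\|w\|+\varepsilon),
\]
where derivatives of norms are upper Dini derivatives. The ratio $p=\|w\|/(|\dot x|+\varepsilon)$ thus obeys $\dot p\le-3p+C\delta(1+p)^2$. It follows that $p\le1$ is preserved and that $p\le \exp(-3t)+O(\delta)$. Together with $\dot x=O(\delta^5)$, this proves the claims about $w$. The identity~\eqref{exact} persists by continuity and by local uniqueness in~\eqref{LS}.

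Finally, the high modes of~\eqref{scaled} read
\[
\mathcal Lu_\perp+g_\perp=\mu u_\perp+[\mathcal N(u)]_\perp-w_\perp .
\]
The right side has norm at most $C_1\delta^4+O(\delta^5)$. Here $C_1$ does not depend on $C_\perp$, because the remainder in~\eqref{W} enters only with a factor $O(\delta)$. Since $(g_\perp,\mathcal Lg_\perp)\ge0$,
\[
\frac d{dt}\|\mathcal Lg_\perp\|\le\varepsilon\bigl(-\|\mathcal Lg_\perp\|+\Lambda C_1\delta^4+O(\delta^5)\bigr).
\]
Any fixed $C_\perp>2\lambda C_1/K_*$ therefore works for small $\delta$.
\end{proof}

Since $\varphi+1/\varphi=\sqrt5$, the lemma implies
\begin{equation}\label{Gam}
\Gamma=(M-5)/\delta^2+O(1),\qquad \Gamma_T=2(X^2-\theta)+O(\delta).
\end{equation}
When $\Gamma$ is bounded, $F=f+O(\delta^2)$ in $C^1$. The extrema of $f$ are nondegenerate, so in that case
\begin{equation}\label{ext}
\min_{[-\varphi,0]}F=F(-1/\varphi)+O(\delta^4),\qquad\max_{[-3,0]}F=F(-\varphi)+O(\delta^4).
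\end{equation}
We shall use~\eqref{XY} mainly through the following consequence of $\nu\le\delta^7$.

\medskip\noindent\emph{Jump rule.} Where $|Y-F(X)|\ge\delta^3$, the variable $X$ moves in the direction of $Y-F(X)$ at speed at least $\delta^{-4}/2$. Such a motion lasts $O(\delta^4)$, and changes $Y$ and the function $F$ by $O(\delta^4)$.

\subsubsection*{Following one half-cycle}

Fix $\bar\xi\in(0,4)$ and a large constant $\bar\Gamma$. Let $\Sigma$ be the set of states of $\mathcal D$ with
\[
X=0,\qquad|Y+2|\le\delta,\qquad|B|\le\tfrac12,\qquad|\Gamma|\le\bar\Gamma,
\]
with the topology of $\Sob^1\times\Sob^1$. On $[-\frac12,0]$ we have $f\ge-61/32>-2$, so a solution starting on $\Sigma$ jumps at once to $X=-\frac12$. Call the initial state \emph{admissible} if the solution then stays in the strip $-\varphi\le X\le-\frac12$ until it reaches $X=-\varphi$, and does so at a level $Y=-2+\xi$ with $\xi\le\bar\xi$. As $\xi$ may be negative, of size $O(\delta)$, we set $I_j(\xi)=I_j(0)$ for $\xi<0$.

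\begin{lemma}\label{half}
\begin{enumerate}[(a)]
\item A state of $\Sigma$ with $y\le-3$ is admissible, with $\xi=o(1)$. A state with $y\ge3$ is not admissible.
\item The admissible states form a closed subset of $\Sigma$, on which $\xi$ is continuous. Those with $\xi<\bar\xi$ form an open subset of $\Sigma$.
\item An admissible solution first returns to $X=0$ after a slow time $I_0(\xi)+o(1)$. Let $\Psi$ be this return followed by the reflection $S$. Then $\Psi$ is continuous. Its image lies in $\mathcal D$ and, with primes denoting the new values, has $Y'=-2+O(\delta^2)$, $\|w'\|=O(\delta^6)$ and
\begin{gather}
\Gamma'=\Gamma-2B+2D(\xi)+o(1),\qquad \bigl|y'-\sqrt5\,\Gamma'/\delta\bigr|\le3,\label{map1}\\
B'=-B+\tfrac34\bigl(\delta^2I_3(\xi)-\mu\bigr)+o(\delta^2).\label{map2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
All the motions considered below last a bounded slow time and have $|X|,|Y|<3$. By~\eqref{FB} and~\eqref{Gam}, $B$ changes by $O(\delta^2)$, $\Gamma$ stays bounded, and $M=5+O(\delta^2)$. So these motions never leave $\mathcal D$, and~\eqref{ext} applies.

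In the strip, both $Y$ and $Y-F(X_0)$, for any fixed $X_0$, increase at rate at least $1/3$. The jump rule therefore gives the following obstruction.
\begin{quote}
$(*)$ If, at some instant in the strip, $Y-F(X_0)\ge\delta^3$ for some $X_0\in(-\varphi,X]$, then the state is not admissible.
\end{quote}

(a) If $y\le-3$, then~\eqref{ext} and the jump rule carry $X$ from $0$ to $-\varphi$ in a time $O(\delta^4)$. If $y\ge3$, then $(*)$ applies with $X_0=-1/\varphi$ on entry to the strip.

(b) The entry at $X=-\frac12$ is transverse. So is the exit at $X=-\varphi$, because $\bar\xi<4$. The time between them is bounded. An admissible solution cannot touch $X=-\frac12$ in between: this would require $Y>F(-\frac12)-\delta^3$, and $(*)$ would apply with $X_0=-1/\varphi$. The claims now follow from continuous dependence on initial data.

(c) After the exit, the jump rule confines $X$ to $(-3,-\varphi]$ as long as $Y-F(-\varphi)\le-\delta^3$. The quantity $Y-F(-\varphi)$ increases at rate at least one while $X\le-\frac32$, so it reaches $-\delta^3$. From then on, $Y-F$ is bounded below by a positive constant on $[-\frac32,0]$. Thus $X$ jumps to $0$ as soon as it reaches $-\frac32$. By~\eqref{ext}, it starts such a jump at the latest when $Y-F(-\varphi)=2\delta^3$. The solution therefore crosses $X=0$ transversally, with
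\[
|Y-F(-\varphi)|\le3\delta^3 .
\]
After reflection this reads $|Y'-F(\varphi;g')|\le3\delta^3$, which gives the bounds on $Y'$ and $y'$. Transversality gives the continuity of $\Psi$.

We next show that over the half-cycle
\begin{equation}\label{moments}
\int|X|^j\,dT=I_j(\xi)+o(1),\qquad j=0,1,2,3.
\end{equation}
Fix $\alpha>0$, and consider an instant with $\alpha\le\zeta\le\xi-\alpha$. If $X>-\rho_{\rm r}(\zeta)+\alpha$, then $(*)$ applies with $X_0=\min(-\rho_{\rm r}+\alpha,-1/\varphi)$. If $X<-\rho_{\rm r}(\zeta)-\alpha$, then $X$ jumps to $-\varphi$ before $\zeta$ reaches $\xi$. Both are impossible, so $|X+\rho_{\rm r}|\le\alpha$.

After the exit, and while $\zeta\le4-\alpha$, the interval $|X+\rho_{\rm a}(\zeta)|\le\alpha$ moves at bounded speed. The jump rule drives $X$ into it in a time $O(\delta^4)$ and keeps it there. The levels that we have excluded take a total time $O(\alpha)+o(1)$. Using $d\zeta=(|X|+O(\delta^4))\,dT$, and letting $\delta$ and then $\alpha$ tend to zero, we obtain~\eqref{moments}.

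Finally, integrate the equations for $\Gamma$ and $B$ in~\eqref{Gam} and~\eqref{FB}, using~\eqref{moments} and $X\le0$. Then apply~\eqref{GS} and $B\circ S=-B$. This gives~\eqref{map1} and~\eqref{map2}. The bound on $w'$ follows from Lemma~\ref{red}, since $I_0>2$.
\end{proof}

\subsubsection*{Following a block of half-cycles}

By~\eqref{window}, we may fix an arbitrarily small $\beta\in(0,\frac14)$ and some $\bar\xi<4$ such that, for all $\theta\in\Theta$,
\begin{equation}\label{beta}
D(0)>6\beta,\qquad D(\bar\xi)+(2N-2)D(0)<-3\beta .
\end{equation}
Let $\mathcal B$ be the box of states with $X=0$ and
\[
|y|\le3,\quad|\Gamma|\le\delta^{1/2},\quad|B|\le\beta,\quad\|\mathcal Lg_\perp\|\le C_\perp\delta^4,\quad\|w\|\le\delta^5 .
\]
The quantities $(y,\Gamma,B,g_\perp,w)$ are independent coordinates on $\mathcal B$. Indeed, $(\Gamma,B,g_\perp)$ determines $g$ by Lemma~\ref{red} and~\eqref{Gam}; then $y$ determines $h_1$, and $u=W(0,g+w)$. On $\mathcal B$ we have $\dot x=-60\delta^5(1+o(1))$, so $\mathcal B\subset\Sigma$.

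Give $g_\perp$ the $\Sob^1$ norm and $w$ the $\Sob^{-1}$ norm. The coordinates then range over a compact convex set. The state depends continuously on them in $\Sob^1\times\Sob^1$, because $W$ stays in a compact subset of $\Sob^1$ and any limit is the unique small solution of~\eqref{LS}. Thus $\mathcal B$ is homeomorphic to this compact convex set, and we identify the two. A path in $\mathcal B$ is \emph{crossing} if it joins the faces $y=-3$ and $y=3$.

Write $y_i,\Gamma_i,B_i$ for the values after $i$ applications of $\Psi$. For odd $n\le2N-1$, let $\mathcal C_n$ be the set of states of $\mathcal B$ whose iterates $0,\dots,2n-1$ are admissible and satisfy
\[
|y_n|\le3,\qquad|y_{2n}|\le3,\qquad y_i\le-4\quad\text{for }0<i<2n,\ i\ne n .
\]
We choose $\bar\Gamma$ so large that, by~\eqref{map1} and~\eqref{map2}, up to $4N$ iterates from $\mathcal B$ always remain in $\Sigma$. By Lemma~\ref{half}, the sets $\mathcal C_n$ are compact and disjoint. The map $\Pi$ that equals $\Psi^{2n}$ on $\mathcal C_n$ is continuous.

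\begin{lemma}\label{block}
The map $\Pi$ sends $\mathcal C_n$ into $\mathcal B$. Every crossing path has a subpath in $\mathcal C_n$ whose image under $\Pi$ is crossing.
\end{lemma}

\begin{proof}
Put $\Delta(\xi)=D(\xi)+(n-1)D(0)$. Consider an admissible state with $\Gamma=o(1)$ and $|B|\le\beta+o(1)$. As long as the subsequent half-cycles are prompt,~\eqref{map1} and~\eqref{map2} give, for $1\le i\le n$,
\begin{equation}\label{iter}
\tfrac12\Gamma_i=\Delta(\xi)-(n-i)D(0)-B\,\mathbf 1_{i\ \rm odd}+o(1),\qquad B_i=(-1)^iB+O(\delta^2).
\end{equation}

\emph{Return to the box.} On $\mathcal C_n$, the bounds on $y_n$ and $y_{2n}$ give $\Gamma_n,\Gamma_{2n}=O(\delta)$. The bounds on $g_\perp$ and $w$ are already known, so only $B_{2n}$ remains to be checked. Let $\xi$ and $\tilde\xi$ be the exit levels of the iterates $0$ and $n$. As $n$ is odd,~\eqref{iter} gives
\begin{equation}\label{levels}
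\Delta(\xi)=B+o(1),\qquad\Delta(\tilde\xi)=-B+o(1).
\end{equation}
Now apply~\eqref{map2} $2n$ times. The terms in $\mu$ cancel in pairs, and so do the terms from the prompt half-cycles. What is left is
\[
B_{2n}=B+\tfrac34\delta^2\bigl[I_3(\tilde\xi)-I_3(\xi)+o(1)\bigr].
\]
If $|B|\le\beta/2$, then clearly $|B_{2n}|\le\beta$. If $\beta/2\le|B|\le\beta$, recall that $\Delta$ and $I_3$ are continuous and strictly decreasing on $[0,4]$. By~\eqref{levels}, the bracket is then bounded away from zero, with the sign of $-B$. So $|B_{2n}|\le\beta$ in this case too. This restoring effect is the reason for doubling the blocks: it keeps the memory from drifting towards one end of the cell.

\emph{Stretching.} Follow a crossing path from the face $y=-3$. By Lemma~\ref{half}(a,b), it has an initial piece of admissible states along which $\xi$ passes continuously from $o(1)$ to $\bar\xi$. By~\eqref{beta}, there is a subpath along which $\Delta(\xi)$ passes from $3\beta$ to $-3\beta$ while staying between these values.

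On this subpath, induction with~\eqref{iter} gives $\Gamma_i<-2\beta$ for $0<i<n$. Hence $y_i\le-4$, and these half-cycles are indeed prompt. On the other hand, $\Gamma_n$ passes from above $2\beta$ to below $-2\beta$. By~\eqref{map1}, there is a further subpath along which $y_n$ passes from $3$ to $-3$ within $[-3,3]$.

The image of this subpath under $\Psi^n$ joins $y=3$ to $y=-3$ in $\Sigma$, with $\Gamma=O(\delta)$ and $|B|\le\beta+o(1)$. These are the only properties of the original path that we used. Repeating the argument once completes the proof.
\end{proof}

\subsubsection*{Following an arbitrary sequence}

\begin{proof}[Proof of Theorem~\ref{code}]
The fixed point step is of the type developed in refs.~\cite{PZ,Fel}, and we include it for completeness. Given a word $n_1,\dots,n_\ell$, let $\mathcal C$ be the compact set of states $q$ with $\Pi^{i-1}q\in\mathcal C_{n_i}$ for $1\le i\le\ell$. By Lemma~\ref{block}, every crossing path has a subpath in $\mathcal C$ whose image under $\Pi^\ell$ is crossing. By the intermediate value theorem, every crossing path therefore meets the compact set
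\[
Z=\{q\in\mathcal C:\ y(\Pi^\ell q)=y(q)\}.
\]
Let $\chi(q)=\operatorname{dist}(q,Z)$ if a path in $\mathcal B\setminus Z$ joins $q$ to the face $y=-3$, and $\chi(q)=-\operatorname{dist}(q,Z)$ otherwise. Since $\mathcal B$ is convex, $\chi$ is continuous. It is nonnegative on $y=-3$ and nonpositive on $y=3$.

By Dugundji's extension theorem, the last four coordinates of $\Pi^\ell$ extend continuously from $\mathcal C$ to $\mathcal B$, with values in the same convex set. Complete them to a self-map of $\mathcal B$ by taking as first coordinate $y+\chi(q)$, truncated to $[-3,3]$. Schauder's theorem gives a fixed point. The signs of $\chi$ on the faces force $\chi=0$ there, so this point lies in $Z$ and is fixed by $\Pi^\ell$. Every periodic sequence is thus realised by a periodic solution.

Approximating by periodic sequences and using compactness, we obtain for each $(n_i)_{i\in\mathbb Z}$ states $q_i\in\mathcal C_{n_i}$ with $\Pi q_i=q_{i+1}$. The corresponding solution stays in $\mathcal D$, which gives~\eqref{shape}. The durations follow from Lemma~\ref{half}(c) and~\eqref{levels}, on choosing $\beta$ and then $\delta_0$ small in terms of $e$.

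The union $\mathcal A$ of all such trajectories is compact and invariant, and on it $X$ vanishes only transversally. Consider two of these solutions, each started at the beginning of a block. If they stay sufficiently close, then their successive zeros of $X$ occur at nearby times and states. The sets $\mathcal C_n$ are a positive distance apart, so the two solutions have the same symbols. Each block lasts less than $16Nt_*$. Hence, for some separation distance independent of $\ell$, there are $N^\ell$ solutions that separate pairwise within a time $16N\ell t_*$. This is the entropy bound.
\end{proof}

\subsubsection*{Working in tall cells}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=2$ and $\Theta=[2.6,3.5]$. For each sign of $r$, the map $(\delta,\theta)\mapsto(K,s)$ in~\eqref{par} is continuous and injective, hence open. The image of $[\delta_1/2,\delta_1]\times\Theta$, for any $\delta_1<\delta_0$, therefore contains a rectangle $[K_1,K_2]\times J$ with $K_1<K_2$ and $J$ an open interval. This interval approaches $s_\pm$ as $\delta_1\to0$. Theorem~\ref{code} gives the required conclusions on the rectangle, with uniform constants $\tau_0$ and $h_0$.

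Now let $K\le(\sqrt{K_2}-\sqrt{K_1})^2$. Some integer $j$ then satisfies $K_1\le j^2K\le K_2$, so the conclusions hold in a cell of height $H/j$. A solution in that cell extends to $[0,H]$ by repeated even reflection, with the same mean stress and shear rate. This embeds the invariant set in the phase space of the tall cell, preserving its entropy and periodic orbits.
\end{proof}

\subsubsection*{Working with fast memory}

\begin{proof}[Proof of the Proposition]
Return to the variables of~\eqref{model}. Let $v=\sigma-m$ and
\[
U=\Bigl\langle\tfrac12\kappa\sigma_z^2+\tfrac12\lambda\sigma^2+\int_0^\sigma R\Bigr\rangle .
\]
At fixed mean, $\sigma_t=-\nabla U+\lambda v$ and $v_t=\sigma_t-v/\taus$. For $t>0$, it follows that
\begin{align*}
\frac d{dt}\Bigl[U+\tfrac12\lambda\langle v^2\rangle\Bigr]&=-\langle(\sigma_t-\lambda v)^2\rangle-\lambda(\taus^{-1}-\lambda)\langle v^2\rangle,\\
\frac d{dt}\Bigl[\taus^{-1}U+\tfrac12\langle\sigma_t^2\rangle\Bigr]&=-\bigl\langle\kappa\sigma_{tz}^2+(R'(\sigma)+\taus^{-1})\sigma_t^2\bigr\rangle\le-(K-d+\taus^{-1})\langle\sigma_t^2\rangle .
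\end{align*}
Both brackets on the left are bounded below. Under either hypothesis, $\sigma_t$ is thus square integrable over $t\ge1$. By the equation for $v$, so is $m_t=v/\taus$. Every limit point of a solution is therefore a steady state. By Poincar\'e recurrence, every invariant measure on a compact invariant set is carried by steady states, and the variational principle gives zero entropy. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\bigskip

To conclude, we compare these results with the closest rigorous work on other equations. Turaev and Zelik~\cite{TZ} proved space-time chaos in perturbed Ginzburg--Landau equations. Chirilus-Bruckner, van Heijster and Rademacher~\cite{CHR} proved chaotic front motion in a FitzHugh--Nagumo-type system with three diffusing slow fields and a nonlinear coupling chosen for the purpose. In the present model, a single linear, non-diffusing memory suffices, and the constitutive parameters $a,b,c,\lambda$ need no tuning.

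Several questions remain. The chaotic bands found here have small amplitude and smooth profiles. We have not evaluated $\delta_0$, so the theorems do not certify any particular simulation of refs.~\cite{AC1,AC2,AC3}. Does the chaotic set continue to the strong, sharp bands seen there? Can it belong to a strange attractor, as happens for some relaxation oscillators with three variables~\cite{GWY}? And is chaos also possible when the shear rate is imposed?

\end{document}
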